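\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bdy}{\partial}
\newcommand{\ind}{\operatorname{ind}}

\title[Bachman's intersection theorem]{A short proof of Bachman's intersection theorem for topologically minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachman proved that a surface $H$ of topological index $n$ in an irreducible 3-manifold can be placed, relative to an incompressible surface $F$, so that the number of saddle tangencies and the indices of the components of $H \setminus N(F)$ add up to at most $n$. We give a short, self-contained proof. It keeps Bachman's family of isotopies, but records only which compressing {\it loops} avoid $F$. As a result we need no shadows of disks, no maximal compressions, no contractibility theorem for disk complexes, and no homology calculation.
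\end{abstract}

\maketitle

\section{Introduction.}

Let $H$ be a compact, orientable surface, properly embedded in a compact, orientable 3-manifold $M$. A loop on $H$ is {\it essential} when it bounds no disk in $H$, and a {\it compression} for $H$ is a disk $D$ for which $D \cap H=\bdy D$ is an essential loop. The loops that arise in this way form the {\it disk complex} $\Gamma(H)$:
\begin{enumerate}
\item A vertex is an isotopy class of loops on $H$ that bound compressions.
\item Vertices span a simplex when they can be represented by disjoint loops.
\end{enumerate}
Thus a compression is remembered by its boundary; see Remark \ref{r:convention}.

\begin{dfn}
The {\it index} $\ind \Gamma$ of a complex $\Gamma$ is $0$ if $\Gamma$ is empty and $\infty$ if $\Gamma$ is contractible. In all other cases it is the least $n$ with $\pi_{n-1}(\Gamma)$ non-trivial. The surface $H$ is {\it topologically minimal} if $\ind \Gamma(H)$ is finite, and this number is then its {\it topological index}, $\ind(H)$.
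\end{dfn}

These notions are due to Bachman \cite{B}. Index 0 means incompressible, and index 1 corresponds to the strong irreducibility of Casson and Gordon \cite{CG}. The main result of \cite{B}, Theorems 3.7 and 4.9 there, concerns a surface $H$ of index $n$ and an incompressible surface $F$ in an irreducible manifold. It says that, after an isotopy, $H$ is transverse to $F$ except at $p$ saddles, and the components $R$ of $H^F=H \setminus N(F)$ satisfy
\[p+\sum_R \ind(R) \ \le\ p+\ind(H^F)\ \le\ n.\]
Our purpose is to give a short proof of this statement, which is Theorem \ref{t:main} below. For strongly irreducible Heegaard surfaces the result goes back to Bachman, Schleimer and Sedgwick \cite{BSS}. The general case is the tool with which Bachman and Johnson bound the index from below in their examples \cite{BJ}.

The proof in \cite{B} has three stages. The first searches a cubical family of positions of $H$ for one in which the complex of compressions that have a {\it shadow} is of small index. The second shows that this complex survives the removal of trivial intersections with $F$. Since a shadow is a disk in $M$, this takes a delicate cut-and-paste argument \cite[Lemma 3.6]{B}. The third passes to components. It goes through the incompressibility of maximally compressed surfaces, McCullough's contractibility theorem \cite{McC}, the Hurewicz theorem and the homology of a join. Shadows are also used in the adaptations of this proof to triangulations \cite{B2} and, by Iguchi, to Heegaard surfaces of $S^3$ \cite{I}. Johnson \cite{J} approaches the analogous question for triangulations through his complex of surfaces.

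We make two changes. In Section \ref{s:complement} we replace the shadow complex by a complex $\Lambda(H,F)$ that depends only on the subset $H \cap F$ of the surface $H$. The invariance needed in the second stage then reduces to the fact that loops on a surface can be pushed off a disk. In Section \ref{s:components} we replace the third stage by one more application of the first: we cut $M$ along a component, and take $F$ to be a compression for that component.

Several ingredients are Bachman's, although we prove all that we use. They are the cubical family and the cell-by-cell extension in Theorem \ref{t:sweep}, the cone argument of Lemma \ref{l:cone}, and the disk exchange in Claim \ref{c:honest}. He also takes $F$ to be a disk in \cite[Theorem 4.3]{B}. Beyond general position, we quote only a fact about isotopic loops on a surface and the connectivity of a join. We do not need $H$ to be separating or free of tori. Section \ref{s:disks} contains the preliminaries, and Section \ref{s:questions} poses two questions.

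\section{Compressions and their boundaries}
\label{s:disks}

In this section we record two innermost disk arguments. We work in the smooth category and round corners without comment. Loops and disks are embedded, and isotopies are ambient.

\begin{lem}
\label{l:surgery}
Let $S$ be a properly embedded surface in a 3-manifold, neither necessarily compact. Let $D$ be a disk that meets $S$ transversely in finitely many loops, one of which may be $\bdy D$.
\begin{enumerate}
\item If $\bdy D$ misses $S$ and all the loops are inessential on $S$, then $\bdy D$ bounds a disk that misses $S$ and is made of a subsurface of $D$ and parallel copies of subdisks of $S$.
\item If some loop is essential on $S$, then one of the loops bounds a compression for $S$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take a loop that is innermost on $S$, replace the subdisk it bounds in $D$ by a parallel copy of the subdisk it bounds in $S$, and repeat. For (2), let $\alpha$ be innermost on $D$ among the essential loops, and apply the same procedure to the interior of the subdisk of $D$ bounded by $\alpha$. The subdisks of $S$ that are used miss $\alpha$, because $\alpha$ is essential.
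\end{proof}

\begin{lem}
\label{l:realize}
Let $\gamma_1,\dots,\gamma_m$ be pairwise transverse loops on $H$ that bound compressions. Then they bound compressions $D_1,\dots,D_m$ such that $D_i \cap D_j=\emptyset$ whenever $\gamma_i \cap \gamma_j=\emptyset$.
\end{lem}

\begin{proof}
Suppose $D_1,\dots,D_{m-1}$ have been found, and let $D_m$ be any compression bounded by $\gamma_m$ and transverse to them. Among the closed loops in all the sets $D_i \cap D_m$, choose one, $\lambda \subset D_i \cap D_m$, whose subdisk $E \subset D_m$ is minimal under inclusion. Then the interior of $E$ misses $D_i$. Any $D_j$ that misses $D_i$ also misses $E$, since otherwise it would meet the interior of $E$ in a closed loop. So we may replace the subdisk of $D_i$ bounded by $\lambda$ with a parallel copy of $E$ and keep every disjointness already achieved. Repeating this removes all the closed loops, after which $D_m$ meets $D_i$ only if $\gamma_m$ meets $\gamma_i$.
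\end{proof}

\begin{rmk}
\label{r:convention}
In \cite{B} the vertices of $\Gamma(H)$ are isotopy classes of compressions, and the proofs (of Lemma 3.6 and Theorem 3.7 there) freely exchange a compression for another with the same boundary. We have built this identification into the definition, and Lemma \ref{l:realize} shows that the simplices agree. Recording in addition the side of $H$ on which a compression lies merely doubles some vertices, and the resulting complex deformation retracts to a copy of ours.

One may instead allow only isotopies through compressions, as in \cite{B2}, where $H$ is assumed not to lie in a ball. When $M \setminus H$ is irreducible such a class is determined by its boundary and its side, so the index is again the same. All the complements in Theorem \ref{t:main} are irreducible unless a component of $H$ or $F$ lies in a ball. Only in that case could the convention matter, and there we use the definition given above.
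\end{rmk}

\section{Loops in the complement of a surface}
\label{s:complement}

In this section we show that $H$ can be positioned so that $H^F$ is topologically minimal. Throughout, $F$ is a compact, properly embedded surface in $M$. It need not be incompressible, nor $M$ irreducible, until Theorem \ref{t:complement}.

\begin{dfn}
We say $H$ and $F$ are in {\it general position} if they are transverse except at finitely many interior points, each a center or saddle tangency. We write $\Lambda(H,F)$ for the subcomplex of $\Gamma(H)$ whose simplices are those that can be represented by disjoint loops in $H \setminus F$.
\end{dfn}

Note that the compressions bounded by these loops are allowed to cross $F$.

\begin{thm}
\label{t:sweep}
Suppose $H$ has topological index $n$ and is transverse to $F$. Then $F$ can be moved, by an isotopy supported in the interior of $M$, into general position with $p$ tangencies so that
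\[p+\ind \Lambda(H,F) \le n.\]
\end{thm}

\begin{proof}
As $H$ stays fixed, we write $\Lambda(F)$ for $\Lambda(H,F)$. We use three evident properties of this complex.
\begin{enumerate}
\item[(a)] An isotopy of $M$ that preserves $H$ does not change $\Lambda(F)$.
\item[(b)] Each simplex of $\Lambda(F)$ lies in $\Lambda(F')$ for all $F'$ close enough to $F$.
\item[(c)] Disjoint compressions that miss $F$ span a simplex of $\Lambda(F)$.
\end{enumerate}

If $n=0$ there is nothing to do. Otherwise $\Gamma(H)$ has a finite subcomplex $K$, of dimension at most $n-1$, whose inclusion is not null-homotopic. Represent the vertices $v$ of $K$ by loops in pairwise minimal position. Lemma \ref{l:realize} gives compressions $D_v$, with ball neighborhoods $N_v$, such that $N_v \cap N_w=\emptyset$ when $v$ and $w$ are adjacent.

For each $v$ choose an isotopy $\phi^v_s$, $s \in [0,1]$, supported in $N_v$, such that $\phi^v_s(F)$ misses $D_v$ for $s \ge \frac12$. (Shrink $D_v$ to a small disk off $F$, and take the inverse isotopy.) After a generic perturbation, $\phi^v_s(F)$ is transverse to $H$ for all but finitely many {\it critical} values of $s$, and at each of these there is one center or saddle tangency.

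Let $C$ be the set of points $t=(t_v)$, with $0 \le t_v \le 1$, for which the vertices with $t_v \ne 0$ lie in a simplex of $K$. It is a union of cubes of dimension at most $n$, and it is contractible because it is star-shaped about $0$. For $t \in C$ the maps $\phi^v_{t_v}$ with $t_v \neq 0$ have disjoint supports. Let $F_t$ be the image of $F$ under their product. It has one tangency with $H$ for each critical coordinate of $t$.

Subdivide the $v$-axis at $\frac12$ and at the critical values for $v$. This divides $C$ into cells. On an open cell $\tau$ the number $p(\tau)$ of critical coordinates is constant, as are those coordinates themselves, so
\[\dim \tau \le n-p(\tau).\]
As $t$ moves in $\tau$, the surface $F_t$ changes only inside balls where it stays transverse to $H$. Such a motion extends to an isotopy of $M$ preserving $H$. By (a), then, $\Lambda_\tau=\Lambda(F_t)$ does not depend on $t \in \tau$. By (b), $\Lambda_\sigma \subset \Lambda_\tau$ when $\sigma$ is a face of $\tau$.

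Suppose no $F_t$ satisfies the conclusion, so that $\ind \Lambda_\tau>\dim \tau$ for every $\tau$. We build a map $\Psi \colon C \to \Gamma(H)$ that takes each closed cell $\overline\tau$ into $\Lambda_\tau$. On the subcomplex $C_1=\{t \in C : \max t_v=1\}$, let $\Psi(t)$ be the point of $K$ whose barycentric coordinates are proportional to $\max(t_v-\frac12,0)$. For $\tau \subset C_1$ this sends $\overline\tau$ into the simplex spanned by those $v$ with $t_v>\frac12$ on $\tau$, which lies in $\Lambda_\tau$ by (c). Now extend over the remaining cells in order of dimension. At each step $\bdy \tau$ is already mapped into $\Lambda_\tau$, and the extension exists because $\ind \Lambda_\tau>\dim \tau$.

Finally, define $j \colon K \to C_1$ by dividing the barycentric coordinates of a point by the largest of them. Then $\Psi \circ j$ takes each simplex of $K$ into itself, so it is homotopic to the inclusion of $K$. But it factors through the contractible space $C$, a contradiction.
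\end{proof}

\begin{rmk}
A shadow of a compression is a disk with the same boundary that misses $F$, and whose interior meets $H$ in inessential loops. The vertices that have shadows span a subcomplex which also satisfies (a), (b) and (c). So the same proof gives \cite[Theorem 3.2]{B}. We will not use this.
\end{rmk}

Suppose $H$ and $F$ are in general position. Let $N(F)$ be an $I$-bundle neighborhood of $F$, and for $0<s \le 1$ let $G_s$ be the frontier of the sub-bundle of radius $s$. We take $N(F)$ so thin that every $G_s$ is transverse to $H$. Let $M^F$ be the closure of $M \setminus N(F)$, and let $H^F=H \cap M^F$. The pair $(M \setminus F,H \setminus F)$ is obtained from $(M^F,H^F)$ by adding an open collar. Hence $\Gamma(H^F)$ is also the disk complex of $H \setminus F$ in $M \setminus F$.

\begin{lem}
\label{l:cone}
If $\ind \Lambda(H,F)$ is finite, then for every $s$:
\begin{enumerate}
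\item No loop of $H \cap G_s$ bounds a compression for $H$.
\item Every loop of $H \cap G_s$ that bounds a disk in $G_s$ is inessential on $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Any system of loops in $H \setminus F$ can be pushed along the collar until it misses $G_s$. So a loop violating (1) would span a simplex with every simplex of $\Lambda(H,F)$, and this complex would be a cone. If a loop violated (2), then Lemma \ref{l:surgery}(2), applied to its disk in $G_s$, would produce a loop violating (1).
\end{proof}

\begin{thm}
\label{t:complement}
Suppose $M$ is irreducible, $F$ is incompressible, and $H$ has topological index $n$. Then after an isotopy of $H$,
\begin{enumerate}
\item $H$ is transverse to $F$ except at $p$ saddle tangencies, and
\item $H^F$ is topologically minimal in $M^F$, with $p+\ind(H^F) \le n$.
\end{enumerate}
\end{thm}

\begin{proof}
We first set aside any components of $H$ that lie in balls. Let $B$ be a finite, possibly empty, union of disjoint balls with $\bdy B \cap H=\emptyset$, chosen to contain as many components of $H$ as possible. Put $H_0=H \setminus B$. Then
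\begin{equation}
\label{e:ball}
\text{every ball whose boundary misses $H_0$ is disjoint from $H_0$.}
\end{equation}
Indeed, an isotopy supported near $B$ moves the boundary of such a ball off $B$. The ball and the components of $B$ outside it then form a competitor to $B$. In particular, no component of $H_0$ is a sphere. Isotopies of $H$ will carry $B$ along, and $B$ can always be shrunk off $F$ without moving $H_0$.

Arrange that $F$ misses $B$ and is transverse to $H$. By Lemma \ref{l:surgery}(1), cutting $M$ along $\bdy B$ does not change $\Gamma(H)$. Apply Theorem \ref{t:sweep} in the cut manifold, and move $H$ by the inverse isotopy instead of moving $F$. We obtain a general position with $p$ tangencies in which
\[F \cap B=\emptyset \quad \text{and} \quad p+\ind \Lambda(H,F) \le n.\]
Among all such positions choose one for which $H \cap F$ has the fewest components. We will show that it has no centers and that $\Gamma(H^F) \cong \Lambda(H,F)$.

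\begin{clm}
\label{c:honest}
Every compression for $H \setminus F$ in $M \setminus F$ is a compression for $H$.
\end{clm}

\begin{proof}
Otherwise some such compression $D$ has the same boundary as a disk $\Delta \subset H$. This disk meets $F$, and so lies in $H_0$. The sphere $D \cup \Delta$ can be pushed off $H_0$, so by irreducibility and (\ref{e:ball}) it bounds a ball that meets $H_0$ only in $\Delta$. Isotope $\Delta$ across this ball to $D$, and shrink $B$ off $F$ again.

The effect on the subset $H \cap F$ of $H$ is to delete the components that lie in $\Delta$. This does not increase $p$. Nor does it change $\Lambda(H,F)$, since any system of loops can be pushed off $\Delta$ by an isotopy supported in a slightly larger disk. We have contradicted the choice of position.
\end{proof}

\begin{clm}
\label{c:off}
Let $\gamma$ be an essential loop on $H \setminus F$ that bounds a disk $D \subset M$ with $D \cap H=\gamma$. Then $\gamma$ is essential on $H$ and bounds a compression for $H \setminus F$ in $M \setminus F$.
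\end{clm}

\begin{proof}
Make $D$ transverse to $F$. As $F$ is incompressible, Lemma \ref{l:surgery}(2) shows that the loops of $D \cap F$ are inessential on $F$. By Lemma \ref{l:surgery}(1), $\gamma$ bounds a disk $D' \subset M \setminus F$ made of a subsurface of $D$ and subdisks of the surfaces $G_s$. By Lemma \ref{l:cone}(2), every loop of $D' \cap H$ other than $\gamma$ is inessential on $H$.

Now apply Lemma \ref{l:surgery}(2) to $D'$ and $H \setminus F$, in the manifold $M \setminus F$. Some loop of $D' \cap H$ bounds a compression for $H \setminus F$. By Claim \ref{c:honest} this loop is essential on $H$, so it is $\gamma$.
\end{proof}

It follows that
\begin{equation}
\label{e:disk}
\text{every disk in $H$ whose boundary misses $F$ is disjoint from $F$.}
\end{equation}
For if such a disk met $F$, its boundary would be essential on $H \setminus F$, as $H_0$ contains no sphere. Pushing the interior of the disk off $H$ would then contradict Claim \ref{c:off}. In particular $H \cap F$ has no isolated points, so all the tangencies are saddles.

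By the two claims, a loop of $H \setminus F$ bounds a compression for $H \setminus F$ if and only if it bounds one for $H$. Inclusion therefore induces a simplicial map $\Gamma(H^F) \to \Lambda(H,F)$ that hits every simplex. It remains to check that this map is injective on vertices.

Let $\alpha$ and $\beta$ be loops of $H \setminus F$ that bound compressions and are isotopic on $H$. Isotope them in $H \setminus F$ to be transverse with the fewest intersections. Two transverse, isotopic, essential loops on an orientable surface either form a bigon, or are disjoint and cobound an annulus \cite{E}. A bigon would miss $F$ by (\ref{e:disk}), and could be removed. So $\alpha$ and $\beta$ cobound an annulus $A \subset H$.

Suppose $A$ meets $F$. For small $s$, the loops of $A \cap G_s$ separate $A \cap F$ from $\bdy A$ in $A$. They cannot all bound disks in $A$, since by (\ref{e:disk}) these disks would miss $F$, and their complement in $A$ is connected. So one of the loops is parallel to $\alpha$ and bounds a compression, contrary to Lemma \ref{l:cone}(1). Hence $A$ misses $F$, and $\alpha$ and $\beta$ are isotopic in $H \setminus F$.
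\end{proof}

\section{Components}
\label{s:components}

In this section we pass from a surface to its components, and complete the proof. The index of a component $R$ is computed from all compressions for $R$, including those that cross other components. We use the inequality
\begin{equation}
\label{e:join}
\ind(X*Y) \ge \ind X+\ind Y.
\end{equation}
It is trivial when a factor is empty or contractible. Otherwise it restates the fact that the join of an $(a-1)$-connected complex and a $(b-1)$-connected complex is $(a+b)$-connected \cite[Lemma 2.3]{M}.

\begin{thm}
\label{t:components}
If $H$ is topologically minimal, then $\Gamma(H)$ is the join of the complexes $\Gamma(R)$, where $R$ runs over the components of $H$. Consequently each $R$ is topologically minimal, and $\sum_R \ind(R) \le \ind(H)$.
\end{thm}

\begin{proof}
Loops on different components are disjoint, so $\Gamma(H)$ is the join of its subcomplexes $\Gamma_R$ spanned by the vertices on each $R$. Clearly $\Gamma_R \subset \Gamma(R)$. By (\ref{e:join}) it suffices to prove the reverse inclusion.

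Let $D$ be a compression for $R$. Cut $M$ along $R$ to obtain a manifold $M'$, in which both $D$ and $H'=H \setminus R$ are properly embedded. Taking $\Gamma(H')$ in $M'$, we have $\Gamma(H)=\Gamma_R * \Gamma(H')$. So $H'$ is topologically minimal in $M'$, by (\ref{e:join}).

Make $D$ transverse to $H'$ and apply Theorem \ref{t:sweep} in $M'$ with $F=D$. This moves $D$, fixing its boundary, so that $\ind \Lambda(H',D)$ is finite. By Lemma \ref{l:cone}(2), a parallel copy of $D$ meets $H'$ only in loops that are inessential on $H'$. Lemma \ref{l:surgery}(1) removes these loops. The result is a compression for $H$ whose boundary is parallel to $\bdy D$, as required.
\end{proof}

\begin{thm}[Bachman]
\label{t:main}
Let $M$ be a compact, orientable, irreducible 3-manifold, and let $F$ and $H$ be properly embedded surfaces, where $F$ is incompressible and $H$ has topological index $n$. Then after an isotopy of $H$,
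\begin{enumerate}
\item $H$ is transverse to $F$ except at $p \le n$ saddle tangencies, and
\item $H^F$ and all of its components $R$ are topologically minimal in $M^F$, with
\[p+\sum_R \ind(R) \ \le\ p+\ind(H^F)\ \le\ n.\]
\end{enumerate}
\end{thm}

\begin{proof}
Position $H$ by Theorem \ref{t:complement}, and apply Theorem \ref{t:components} to $H^F$ in $M^F$.
\end{proof}

\section{Questions}
\label{s:questions}

The inequality in Theorem \ref{t:components} is all that Theorem \ref{t:main} requires. Equality is stated in \cite[Theorem 4.7]{B}, and we have not reproved it. It can fail for joins of arbitrary complexes: the join of simply connected Moore spaces for $\mathbb Z/2$ and $\mathbb Z/3$ is contractible. It would follow from a positive answer to our first question.

\begin{quest}
If $H$ has topological index $n \ge 1$, must $\tilde H_{n-1}(\Gamma(H);\mathbb Q)$ be non-zero?
\end{quest}

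In \cite{B2} the surface $F$ is replaced by the 2-skeleton of a triangulation, and edge-compressions are considered together with compressions.

\begin{quest}
Can shadows be removed from that argument as well, by using a complex of loops and arcs in place of $\Lambda(H,F)$?
\end{quest}

\end{document}
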